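\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Del Pezzo surfaces with given irregularity]
      {On the boundedness of del Pezzo surfaces with given irregularity}
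\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J26, 14J45, 14G17}

\begin{abstract}
We prove that the $\eps$-log canonical del Pezzo surfaces with
$h^1(\O_X)=q$, taken over all fields of positive characteristic, form a
bounded family if and only if $q\neq 1$. The surfaces may be geometrically
nonreduced, and the fields arbitrarily imperfect. We also determine all pairs
$(K_X^2,h^1(\O_X))$ that occur for regular del Pezzo surfaces.
\end{abstract}

\maketitle
\tableofcontents
\renewcommand{\labelenumi}{(\roman{enumi})}

\section*{Introduction}

This paper is about \emph{boundedness of del Pezzo surfaces} over arbitrary
fields of characteristic $p>0$. Such surfaces appear as generic fibers of Mori
fiber spaces. There the ground field is imperfect, and the surface may acquire
nilpotents over the algebraic closure.

Over algebraically closed fields, the $\eps$-log canonical del Pezzo surfaces
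are bounded by a theorem of Alexeev \cite{Alexeev}. This is the
two-dimensional case of the Borisov--Alexeev--Borisov conjecture. It has been
carried over to imperfect fields under either of two hypotheses. The first is
that the surfaces are geometrically integral; here the result is due to
Tanaka \cite{Tanaka24} in the regular case, and to Bernasconi and Martin
\cite{BM} and Bhutani and Das \cite{BD} in general. The second is that the
degree of imperfection of the ground field is bounded, see \cite{Tanaka26} for
regular surfaces and \cite{Ffinite} for singular ones. Some hypothesis is
needed: Tanaka \cite{Tanaka26} recently found regular del Pezzo surfaces of
arbitrarily large degree in characteristics two and three.

These unbounded families have nonzero \emph{irregularity} $q=h^1(\O_X)$. Does
boundedness survive, with no condition on the field or on geometric
reducedness, if $q=0$, as it is in characteristic zero? To our knowledge this
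was open even for regular surfaces. Our main result answers the question for
every value of $q$:

\begin{maintheorem}
Fix $0<\eps\leq 1$ and an integer $q\geq 0$. The $\eps$-log canonical del Pezzo
surfaces with irregularity $q$, over all fields of all positive
characteristics, form a bounded family if and only if $q\neq 1$.
\end{maintheorem}

The failure for $q=1$ comes from Tanaka's examples; the new assertion is
boundedness for all other $q$. The value $q=1$ is special because it means
$\chi(\O_X)=0$. We observe that the multiplicity of $X$ over the algebraic
closure divides $12\chi(\O_X)$, so a nonzero Euler characteristic limits the
nilpotents. It also provides a polarization of known degree on the base of any
conic bundle birational to $X$. With these two facts, a counting argument of
Alexeev and Mori \cite{AM} can be run over any field. To pass from numerical
bounds to embeddings, we prove an effective vanishing theorem by means of
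Ekedahl's inseparable coverings \cite{Ekedahl88}.

For regular surfaces one can be completely explicit. Irregular del Pezzo
surfaces were discovered by Schr\"oer \cite{Schroeer07} and, in the regular
case, by Maddock \cite{Maddock}, who began to study which pairs of degree
$d=K_X^2$ and irregularity $q$ are possible. Here is the full list:

\begin{maintheorem}
There is a regular del Pezzo surface with invariants $(d,q)$ over some field of
characteristic $p$ precisely in the following cases:
$$
\begin{array}{c|l|l}
p & d & q\\ \hline
\text{any} & 1,2,\ldots,9 & 0\\
2 & 12,\ 16 & 0\\
2 & 2^e,\quad e\geq 0 & 1\\
2 & 2^e,\quad e\geq 2 & 1+d/4\\
2 & 2^e,\quad e\geq 1 & 1+d/2\\
3 & 3^e,\quad e\geq 1 & 1+d/3
\end{array}
$$
\end{maintheorem}

The four possible ratios $(q-1)/d$ for $q>0$, an unbounded family for each of
them, and a surface of degree $16$ are due to Tanaka \cite{Tanaka26}. We add
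the classification for $q=0$, and show that every numerically admissible degree
occurs. Apart from a few small cases, we also find out over which fields it
occurs. This gives the optimal form of the estimate $d\leq\max\{9,2^{2r+1}\}$
from \cite{Tanaka24}:

\begin{maintheorem}
Let $X$ be a regular del Pezzo surface over a field $k$ with $[k:k^p]=p^r$. Then
$d\leq\max\{16,2^r\}$ if $p=2$, and $d\leq\max\{9,3^{r-1}\}$ if $p=3$. For
$r\geq 3$, these bounds are attained over every such field.
\end{maintheorem}

For a del Pezzo fibration over a perfect field, $r$ is the dimension of the
base.

\section{Geometric multiplicity}
\label{multiplicity}

Let $k$ be a field of characteristic $p>0$, with algebraic closure $\bar k$. A
\emph{variety} is an integral projective $k$-scheme. Dimensions of cohomology
groups and intersection numbers are taken over $k$.

Suppose $V$ is a geometrically irreducible variety of dimension $n$. Its
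\emph{geometric multiplicity} $\delta(V)$ is the length of the local ring of
$V_{\bar k}$ at the generic point. It depends only on the function field, and
it is a power of $p$ (see \cite{Tanaka21}, Theorem 7.3). Let $Y$ be the
normalization of the reduction of $V_{\bar k}$, and $f:Y\ra V$ the canonical
map. The fundamental cycle of $V_{\bar k}$ is $\delta(V)$ times the direct
image of $[Y]$, so for Cartier divisors we have
\begin{equation}
\label{degree formula}
(H_1\cdots H_n)=\delta(V)\cdot(f^*H_1\cdots f^*H_n).
\end{equation}
The same reasoning applies to Chern numbers. Write
$\tau_n=\prod_\ell \ell^{\lfloor n/(\ell-1)\rfloor}$, the product running over
all primes, so that $\tau_2=12$.

\begin{proposition}
\label{divisibility}
If $V$ is locally of complete intersection, for example regular, then
$\delta(V)$ divides $\tau_n\chi(\O_V)$.
\end{proposition}

\proof
The scheme $V_{\bar k}$ is again locally of complete intersection, so it has a
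virtual tangent bundle $T$. By \cite{Fulton}, Corollary 18.3.1, the number
$\chi(\O_V)$ is the degree of $\operatorname{td}_n(T)\cap[V_{\bar k}]$. The
class $\tau_n\operatorname{td}_n(T)$ is a polynomial in the Chern classes of
$T$ with integral coefficients (\cite{Hirzebruch}, Lemma 1.7.3), and the cycle
$[V_{\bar k}]$ is divisible by $\delta(V)$.
\qed

\medskip
Similar divisibilities are familiar for the index of a variety, compare
\cite{ELW}. Let us note a consequence that holds in all dimensions:

\begin{corollary}
Suppose $V$ is regular, $\chi(\O_V)$ is prime to $p$, and $p>n+1$. Then $V$ is
geometrically reduced.
\end{corollary}

\proof
We have $\delta(V)=1$, and $V_{\bar k}$ is Cohen--Macaulay.
\qed

\medskip
The condition on $p$ cannot be improved. The hypersurface
$\sum\lambda_iU_i^p=0$ in $\PP^p$ with general coefficients is regular
(\cite{Schroeer10}, Theorem 3.3), and has $n=p-1$, $\chi=1$ and $\delta=p$.

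A \emph{del Pezzo surface} is a normal two-dimensional variety $X$ with
$H^0(X,\O_X)=k$ for which $-K_X$ is $\QQ$-Cartier and ample. Then
$H^2(X,\O_X)=0$, so $\chi(\O_X)=1-q$. Suppose $X$ is \emph{$\eps$-log
canonical}, that is, all log discrepancies are at least $\eps$, where
$0<\eps\leq1$. On the minimal resolution $\mu:S\ra X$ we then have
\begin{equation}
\label{minimal resolution}
K_S+\Delta=\mu^*K_X,
\end{equation}
where $\Delta$ has coefficients in $[0,1-\eps]$. The singularities of $X$ are
rational. Hence $X$ is $\QQ$-factorial, and an invertible sheaf on $S$ of degree
zero on all exceptional curves comes from $X$ (\cite{Kollar13}, Propositions
2.28 and 10.9).

All these notions, as well as regularity, very ampleness and the number
$[k:k^p]$, are unaffected by passing to the separable closure. \emph{Until the
end of Section \ref{regular surfaces} we therefore assume that $k$ is separably
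closed.} Every variety is then geometrically irreducible. We shall use two
results of Tanaka. The first is \cite{Tanaka18a}, Theorem 4.2:

\begin{theorem}
\label{canonical formula}
Let $V$ be a normal variety with $H^0(V,\O_V)=k$. Then $K_Y+C\sim f^*K_V$ for
some effective Weil divisor $C$, which can be chosen nonzero if $V$ is not
geometrically normal.
\end{theorem}

The second is contained in \cite{Tanaka24}, Theorem 1.8, Remark 4.2 and
Theorem 4.6:

\begin{theorem}
\label{known degrees}
Let $X$ be a regular del Pezzo surface of degree $d$ and geometric multiplicity
$\delta$.
\begin{enumerate}
\item We have $d\leq 9$ if $p\geq5$ or $\delta=1$. Moreover
$d\leq\max\{9,3\delta\}$ if $p=3$, and $d\leq\max\{9,8\delta\}$ if $p=2$.
\item If $p=2$ and $\delta>1$, then $d/\delta\in\{1,2,4\}$, or $Y$ is a
Hirzebruch surface containing a curve of negative selfintersection.
\end{enumerate}
\end{theorem}

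\section{Inseparable coverings}
\label{coverings}

In this section we prove an effective vanishing theorem. A nonzero cohomology
class leads to a covering whose anticanonical class is more positive than any
surface allows. This is Ekedahl's method \cite{Ekedahl88}. It was applied to
Gorenstein del Pezzo surfaces in \cite{Maddock}, \cite{BM} and
\cite{Tanaka26}; we need it for Weil divisors. We begin with a standard
consequence of the cone theorem:

\begin{lemma}
\label{large index}
Let $Y$ be a normal projective surface over $\bar k$. Suppose
$K_Y+C+aH+N\sim_\QQ 0$, where $C$ is an effective Weil divisor, $H$ is an ample
Cartier divisor, $N$ is a nef $\QQ$-Cartier divisor, and $a\geq 2$ is an
integer. Then $a\leq 3$, and the following holds:
\begin{enumerate}
\item If $a=3$, then $Y=\PP^2$, $H$ is a line, $C=0$ and $N\equiv 0$.
\item If $a=2$ and $N=0$, then either $Y=\PP^2$ and both $H$ and $C$ are lines,
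or $H^2=2$ and $C=0$.
\end{enumerate}
\end{lemma}

\proof
Let $g:T\ra Y$ be the minimal resolution, and put $M=g^*H$. We have
$K_T+B=g^*(K_Y+C)$ with $B$ effective. The divisor $K_T+(a-\frac12)M$ has
negative intersection with $M$. It is thus negative on a curve $\Gamma$ spanning
a $K_T$-negative extremal ray, which we may take to be a $(-1)$-curve, a fiber
of a $\PP^1$-bundle, or a line in $T=\PP^2$. As the resolution is minimal,
$M\cdot\Gamma\geq 1$. So $-K_T\cdot\Gamma>a-\frac12$, which rules out
$(-1)$-curves. For $T=\PP^2$ the assertions follow by taking degrees.

Suppose $T$ is a $\PP^1$-bundle over a curve of genus $\gamma$. Then $a=2$ and
$M\cdot\Gamma=1$. If $N=0$, then $B\cdot\Gamma=0$, so $(K_T+2M)^2=B^2=0$.
Expanding, we get $M^2+B\cdot M=2(1-\gamma)$, whence $\gamma=0$. If $M^2=2$,
then $C\cdot H=B\cdot M=0$ and $C=0$. A nef divisor on a Hirzebruch surface with
$M^2=M\cdot\Gamma=1$ has degree zero on a $(-1)$-curve, so $M^2=1$ is excluded
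by minimality.
\qed

\medskip
Let $X$ be a normal surface with function field $F$, and $W$ a Weil divisor.
Suppose $\xi\in H^1(X,\O_X(-W))$ is nonzero, and that Frobenius maps it to zero
in $H^1(X,\O_X(-pW))$. Represent $\xi$ by a cocycle $f_{ij}$, and write
$f_{ij}^p=g_j-g_i$ with local sections $g_i$ of $\O_X(-pW)$. No $g_i$ is a
$p$-th power in $F$. Otherwise all of them would be, their roots would be
sections of $\O_X(-W)$ by normality, and $\xi$ would vanish.

Let $U\subset X$ be the locus where $W$ is Cartier. The subalgebras of
$F^{1/p}$ generated by $\O_U(W)\cdot g_i^{1/p}$ glue, and define a finite flat
covering $\pi:Z_\xi\ra U$ of degree $p$ with $Z_\xi$ integral. Locally it is
given by one equation $t^p=g$, so its fibers are Gorenstein, and
\begin{equation}
\label{relative dualizing}
\omega_{Z_\xi/U}=\pi^*\O_U((1-p)W).
\end{equation}
The degree in $t$ defines a filtration of $\pi_*\O_{Z_\xi}$ with quotients
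$\O_U(iW)$ for $0\leq i<p$. If $U=X$, its first step is an extension of
$\O_X(W)$ by $\O_X$ with class $\xi$. For all this see \cite{Kollar96},
Section II.6.1.

\begin{theorem}
\label{vanishing}
Let $X$ be a del Pezzo surface, $H$ an ample Cartier divisor, and $G$ a nef
$\QQ$-Cartier Weil divisor. Then $H^1(X,\O_X(G+3H))=0$ and $H^2(X,\O_X(G))=0$.
\end{theorem}

\proof
The second group is dual to $H^0(X,\O_X(K_X-G))=0$. The first is dual to
$H^1(X,\O_X(-W_0))$, with the ample Weil divisor $W_0=G+3H-K_X$. Assume it is
nonzero. By Serre duality and Serre vanishing, there is a largest $e\geq0$ with
$H^1(X,\O_X(-p^eW_0))\neq0$. Put $W=p^eW_0$, choose a nonzero class $\xi$ in
this group, and let $\pi:\tilde Z\ra X$ be the normalization of $X$ in the
function field of $Z_\xi$. Applying (\ref{relative dualizing}) over the regular
locus of $X$, we get
$$
K_{\tilde Z}+D\sim\pi^*(K_X-(p-1)W),
$$
where $D\geq0$ is the conductor. Now $-K_X+(p-1)W=3H+N$ with $N$ ample. Apply
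Theorem \ref{canonical formula} to $\tilde Z$ over the field
$H^0(\tilde Z,\O_{\tilde Z})$. Omitting pullbacks from the notation, we obtain
$K_Y+(C+D)+3H+N\sim_\QQ0$. This contradicts Lemma \ref{large index} (i).
\qed

\medskip
In Section \ref{regular surfaces} we shall need to know the extremal coverings:

\begin{lemma}
\label{planes}
Let $Z$ be a Gorenstein surface with $\omega_Z\simeq\O_Z(-aH)$, where $H$ is an
ample Cartier divisor and $a\geq2$. Let $\tilde Z$ be its normalization and
$L=H^0(\tilde Z,\O_{\tilde Z})$. Then $a\leq 3$, and the following holds:
\begin{enumerate}
\item If $a=3$, then $Z\simeq\PP^2_L$ and $H$ is a line.
\item If $a=2$, then $H^2$ equals $\delta(Z)$ or $2\delta(Z)$. If moreover $Z$
is not normal, then $\tilde Z\simeq\PP^2_L$ and $H$ pulls back to a line.
\end{enumerate}
\end{lemma}

\proof
As above we have $K_Y+(C+D)+aH\sim0$. The conductor $D$ is nonzero if $Z$ is
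not normal, because $Z$ is Cohen--Macaulay. Apply Lemma \ref{large index} and
(\ref{degree formula}). If $a=3$, then $C=D=0$. If $a=2$ and $D\neq0$, then
$C+D$ is a line, so $C=0$. In both cases $\tilde Z$ is geometrically normal over
$L$, hence a twisted form of $\PP^2$. The twist is trivial since $L$ is
separably closed.
\qed

\section{Very ample divisors}
\label{very ample}

We now turn Theorem \ref{vanishing} into an effective embedding theorem. For an
integral curve $E$, write $h_E=h^0(\O_E)$. Since $E$ is a curve over the field
$H^0(E,\O_E)$, the number $h_E$ divides the degree of every invertible sheaf on
$E$. The singularities enter through the following estimate:

\begin{lemma}
\label{negative curves}
Let $S$ be a regular surface, and $\Delta$ a $\QQ$-divisor with coefficients in
$[0,1-\eps]$ such that $-(K_S+\Delta)$ is nef. Then every integral curve $E$
with $E^2<0$ satisfies $(K_S+E)\cdot E=-2h_E$ and $-E^2\leq 2h_E/\eps$.
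\end{lemma}

\proof
If $b$ is the coefficient of $E$ in $\Delta$, then
$$
-2\chi(\O_E)=(K_S+E)\cdot E\leq(K_S+\Delta)\cdot E+(1-b)E^2\leq\eps E^2<0.
$$
As $h_E$ divides $h^1(\O_E)$, this forces $\chi(\O_E)=h_E$.
\qed

\begin{theorem}
\label{effective embedding}
Let $X$ be an $\eps$-log canonical del Pezzo surface, and $H$ an ample Cartier
divisor. There is an integer $m\geq3$, depending only on $\eps$, $q$ and $H^2$,
such that $mH$ is very ample.
\end{theorem}

\proof
Put $m_0=q+1$. Riemann--Roch gives $\chi(m_0H)\geq 1-q+m_0^2/2>0$, and
$h^2(m_0H)=0$. So there is a divisor $D=\sum n_i\Gamma_i$ in $|m_0H|$, and
clearly $n_i\leq m_0H^2$.

Let $\Gamma\subset X$ be any integral curve, with strict transform $E$ on the
minimal resolution. We have $\Gamma^2\geq E^2$ and $h_E\leq H\cdot\Gamma$. So
Lemma \ref{negative curves} yields $\Gamma^2\geq-(2/\eps)H\cdot\Gamma$. If
$\Gamma\neq\Gamma_i$, and $n\geq0$ is the coefficient of $\Gamma$ in $D$, then
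$$
\Gamma_i\cdot\Gamma\leq (D-n\Gamma)\cdot\Gamma\leq m_1H\cdot\Gamma,
\quad\text{where } m_1=m_0+\lceil 2m_0H^2/\eps\rceil.
$$
Also $n_i\Gamma_i^2\leq D\cdot\Gamma_i=m_0H\cdot\Gamma_i$. It follows that
$m_1H-\Gamma_i$ is nef. Put $m_2=m_1+3$. For $m\geq m_2$, Theorem
\ref{vanishing} shows that $\O_X(mH-\Gamma_i)$ and $\O_X(mH)$ have no higher
cohomology. Hence all sections of $\O_{\Gamma_i}(mH)$ extend to $X$, and
$H^1(\Gamma_i,\O_{\Gamma_i}(mH))=0$.

Now write $\Gamma=\Gamma_i$. Taking $m=m_2$, we infer
$-\chi(\O_\Gamma)\leq m_2H\cdot\Gamma$. Also $h_\Gamma\leq H\cdot\Gamma$. For
$m\geq2m_2+2$, the sheaf $\shL=\O_\Gamma(mH)$ therefore has
$$
\chi(\shL)-h^1(\O_\Gamma)=mH\cdot\Gamma+2\chi(\O_\Gamma)-h_\Gamma>0.
$$
Suppose $\shL$ has a base point, with ideal sheaf $\shI$. Then
$H^0(\shI\shL)=H^0(\shL)$, which forces $H^1(\shI\shL)\neq0$. Duality gives a
nonzero map $\shI\shL\ra\omega_\Gamma$, and it is injective because $\Gamma$ is
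integral. Thus $h^0(\shL)\leq h^1(\O_\Gamma)$, a contradiction.

Let $m_3$ be the least multiple of $m_0$ with $m_3\geq2m_2+2$. The base locus of
$A=m_3H$ lies in $D$ and misses every $\Gamma_i$, so it is empty. Since
$H^1(X,\O_X(A))=0$ and $H^2(X,\O_X)=0$, the sheaf $\O_X(2A)$ is $0$-regular with
respect to $A$. By Castelnuovo--Mumford regularity (\cite{Mumford}, Theorem 2),
its section ring is generated in degree one. So $2A$ is very ample.
\qed

\section{Boundedness}
\label{boundedness}

Let $X$ be an $\eps$-log canonical del Pezzo surface whose Euler characteristic
$\chi=\chi(\O_X)$ is \emph{nonzero}. In this section a number is called
\emph{bounded} if it has an upper bound depending only on $\eps$ and $\chi$. We
have to bound the degree and the Cartier index of $K_X$.

Consider the minimal resolution (\ref{minimal resolution}). The divisor
$N=-(K_S+\Delta)$ is nef and big, so $-K_S$ is big. The minimal model program
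(\cite{Tanaka18b}, Theorem 1.1, and \cite{Lipman}, Theorem 27.1) gives a
sequence
$$
S=S_t\lra\ldots\lra S_1\lra S_0
$$
of regular surfaces, in which $S_i$ is the blowing-up of a closed point
$x_i\in S_{i-1}$, and $S_0$ is a Mori fiber space. All these surfaces have Euler
characteristic $\chi$. Let $\Delta_i$ and $N_i$ be the direct images of $\Delta$
and $N$ on $S_i$. Then $N_i=-(K_{S_i}+\Delta_i)$ is nef and big. The assumption
$\chi\neq0$ is used only in the next result, but there it is used twice:

\begin{proposition}
\label{polarization}
There is an ample Cartier divisor $A$ on $S_0$ for which $-K_{S_0}\cdot A$ is
bounded.
\end{proposition}

\proof
Write $K=K_{S_0}$. If $-K$ is ample, we take $A=-K$. Indeed, Proposition
\ref{divisibility} gives $\delta(S_0)\leq12|\chi|$, and so $K^2\leq96|\chi|$ by
Theorem \ref{known degrees}.

Suppose $-K$ is not ample. Then $S_0$ has Picard number two, and there is a
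fibration $\varphi:S_0\ra B$ onto a regular curve whose fibers are conics
(\cite{BT}, Proposition 2.18). Thus $\chi(\O_B)=\chi$, and one of the divisors
$\pm K_B$ has degree $2|\chi|>0$. Its preimage $F$ is a nef Cartier divisor with
$F^2=0$ and $-K\cdot F=4|\chi|$.

The second extremal ray $R$ of the cone of curves has $K\cdot R\geq0$. Write
the big divisor $-K$ as the sum of an ample and an effective $\QQ$-divisor. Some
component $E$ of the latter is negative on $R$. So $E^2<0$, and $E$ spans $R$.
Using Lemma \ref{negative curves}, we have
$$
F\cdot E\geq h_E,\qquad -E^2\leq2h_E/\eps,\qquad 0\leq K\cdot E<2h_E/\eps.
$$
Consequently $A=-K+\lceil2/\eps\rceil F$ is positive on both rays, hence ample.
It remains to bound $K^2$. Write $-K\equiv\alpha E+\beta F$. Intersecting with
$F$ gives $0<\alpha\leq4|\chi|/h_E$. Intersecting with $E$ gives
$$
\beta\leq\frac{-\alpha E^2}{F\cdot E}\leq\frac{8|\chi|}{\eps}.
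$$
Finally $K^2=-\alpha K\cdot E+4\beta|\chi|\leq32\chi^2/\eps$.
\qed

\medskip
Put $c=-K_{S_0}\cdot A$. The numbers $\Delta_0\cdot A$ and $N_0\cdot A$ are
nonnegative with sum $c$, and $A^2\geq1$. By the Hodge index theorem,
\begin{equation}
\label{hodge}
\Delta_0^2\leq c^2\quad\text{and}\quad K_X^2=N^2\leq N_0^2\leq c^2.
\end{equation}
Next we count the blowing-ups. We follow Alexeev and Mori (\cite{AM}, Theorem
1.8), but weight each point with its degree $\deg(x_i)=[\kappa(x_i):k]$.

\begin{proposition}
\label{counting}
The sum $\sum_{i=1}^t\deg(x_i)$ is bounded.
\end{proposition}

\proof
Let $E_i$ denote the exceptional curve over $x_i$, as well as its strict
transforms, and let $b_i\in[0,1-\eps]$ be its coefficient in $\Delta$. Let
$\Theta_i\subset S_i$ be the strict transform of $\Delta_0$, and $\nu_i$ the
multiplicity of $\Theta_{i-1}$ at $x_i$. Since $N_i$ is nef, it is the preimage
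of $N_{i-1}$ minus $\lambda_iE_i$, for some $\lambda_i\geq0$. We have
$$
\sum\lambda_i^2\deg(x_i)=N_0^2-N^2\leq c^2\quad\text{and}\quad
\sum\nu_i^2\deg(x_i)=\Delta_0^2-\Theta_t^2.
$$
Write $\Theta_t=\sum a_\Gamma\Gamma$. For each component, $h_\Gamma$ is at most
the intersection number of $\Gamma$ with the preimage of $A$. By Lemma
\ref{negative curves},
$$
\Theta_t^2\geq\sum a_\Gamma^2\Gamma^2\geq-\frac2\eps\sum a_\Gamma h_\Gamma
\geq-\frac2\eps\,\Delta_0\cdot A\geq-\frac{2c}{\eps}.
$$
Hence $\sum(\lambda_i+\nu_i)^2\deg(x_i)$ is bounded. Call the index $i$
\emph{large} if $\lambda_i+\nu_i\geq\eps/2$, and \emph{small} otherwise. We have
shown that the sum of $\deg(x_i)$ over the large indices is bounded.

The exceptional curves on $S_{i-1}$ are regular and have normal crossings, so at
most two of them contain $x_i$. Comparing coefficients of $E_i$ gives
$$
b_i=\lambda_i+\nu_i-1+\sum_{j<i,\ x_i\in E_j}b_j.
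$$
Let $i$ be small. As $b_i\geq0$, the point $x_i$ must lie on two curves
$E_j,E_l$ with $j<l<i$, and then $b_i<b_l-\eps/2$. Call $l$ the \emph{parent} of
$i$. On $S_l$, the curve $E_l$ meets the earlier exceptional curves in at most
two points, and these have residue field $\kappa(x_l)$. Blowing up such a point
separates the two curves through it. So each $l$ is the parent of at most two
small indices $i$, and they satisfy $\deg(x_i)=\deg(x_l)$. Passing repeatedly to
the parent, we reach a large index in fewer than $2/\eps$ steps. The total sum
is therefore at most $2^{1+2/\eps}$ times the sum over the large indices.
\qed

\begin{proposition}
\label{cartier index}
The Cartier index of $K_X$ is bounded.
\end{proposition}

\proof
Let $C_1,\ldots,C_s$ be the exceptional curves of $\mu$. Their number is less
than the Picard number of $S$, which is bounded by Proposition \ref{counting}.
Consider the integral matrix $M_{ij}=(C_i\cdot C_j)/h_{C_j}$. Lemma
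\ref{negative curves} gives $-2/\eps\leq M_{ii}<0$. For $i\neq j$, the entries
$M_{ij}$ and $M_{ji}$ are both zero or both positive. Their product is less than
$M_{ii}M_{jj}$, because the intersection form is negative definite. So the
positive integer $I=|\det(M)|$ is bounded.

The coefficients $a_i$ of $\Delta=\sum a_iC_i$ satisfy
$\sum_ia_iM_{ij}=-(K_S\cdot C_j)/h_{C_j}\in\ZZ$. Hence $I(K_S+\Delta)$ is an
integral divisor. It has degree zero on all $C_j$, so $IK_X$ is Cartier.
\qed

\medskip
A class of surfaces over varying fields is a \emph{bounded family} if there is a
flat projective morphism $\mathcal{X}\ra T$ of schemes of finite type over $\ZZ$
such that each member is the base change along some $\Spec(k)\ra T$. We come to
our main result, in which the ground fields are arbitrary:

\begin{theorem}
\label{main}
Fix $0<\eps\leq1$ and $q\geq0$. The $\eps$-log canonical del Pezzo surfaces with
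irregularity $q$ over fields of positive characteristic form a bounded family if
and only if $q\neq1$.
\end{theorem}

\proof
Suppose $q\neq1$. By Proposition \ref{cartier index} there is an integer $I$,
depending only on $\eps$ and $q$, such that $H=-IK_X$ is Cartier. By
(\ref{hodge}), the integer $H^2$ takes only finitely many values. So Theorem
\ref{effective embedding} gives a single $m\geq3$ for which $mH$ is always very
ample. These conclusions descend from the separable closure to the original
field. The Hilbert polynomial of $mH$ is determined by $I$, $m$, $q$ and $H^2$,
and $h^0(mH)=\chi(mH)$ by Theorem \ref{vanishing}. Thus all our surfaces are
parametrized by finitely many Hilbert schemes over $\ZZ$.

For $q=1$ there are regular del Pezzo surfaces of arbitrarily large degree, by
\cite{Tanaka26} or by Theorem \ref{existence} below. These do not fit into a
bounded family.
\qed

\section{Regular del Pezzo surfaces}
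\label{regular surfaces}

From now on $X$ is a regular del Pezzo surface, with $d=K_X^2$ and
$\chi=1-q$. We first treat the case of vanishing irregularity.

\begin{theorem}
\label{tame degrees}
Suppose $q=0$. Then $d\leq9$, or $p=2$ and $d\in\{12,16\}$.
\end{theorem}

\proof
By Proposition \ref{divisibility}, the multiplicity $\delta=\delta(X)$ is a
power of $p$ dividing $12$. In view of Theorem \ref{known degrees} (i), we may
assume $p=2$, $\delta\in\{2,4\}$ and $d\geq10$. If $d/\delta\in\{1,2,4\}$, then
$d=16$.

Otherwise $Y$ is a Hirzebruch surface with a negative curve. Its image
$E\subset X$ has $E^2<0$ and $K_X\cdot E<0$. Contracting $E$, we obtain a
regular del Pezzo surface $X'$ of Picard number one, with the same multiplicity
and with degree $d'>d$. Since $X'$ contains no negative curve, Theorem
\ref{known degrees} (ii) gives $d'/\delta\in\{1,2,4\}$. So $d'=16$ and
$\delta=4$. By (\ref{degree formula}) the degree $d$ is a multiple of $\delta$,
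and therefore $d=12$.
\qed

\medskip
In the irregular case, the relations between $q$ and $d$ below are
\cite{Tanaka26}, Theorem 1.4. We go through the argument because we need the
precise ranges for $e$. In case (iii) these come from using two coverings at
once.

\begin{proposition}
\label{wild degrees}
Suppose $q>0$, and write $[k:k^p]=p^r$ with $r\leq\infty$. Then $d=p^e$ for an
integer $e$, and one of the following holds:
\begin{enumerate}
\item $p=3$, $q=1+d/3$ and $1\leq e\leq r-1$.
\item $p=2$, $q=1+d/2$ and $1\leq e\leq r-1$.
\item $p=2$, $q=1+d/4$ and $2\leq e\leq r-2$.
\item $p=2$, $q=1$ and $0\leq e\leq r$.
\end{enumerate}
\end{proposition}

\proof
Put $H=-K_X$, so that $\chi(nH)=\chi+n(n+1)d/2$. Every covering of $X$ that we
consider has its function field inside $k(X)^{1/p}$. The field $L$ of global
functions on its normalization thus satisfies $L^p\subset k$, compare
\cite{Schroeer10}, Proposition 1.4. So $[L:k]$ is a power of $p$ and at most
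$p^r$. The lower bounds for $e$ hold because $q$ is an integer.

By duality $h^1(-H)=q>0$. Let $m$ be maximal with $h^1(-mH)>0$. Each nonzero
$\xi\in H^1(X,\O_X(-mH))$ defines a Gorenstein covering $Z_\xi\ra X$, whose
canonical class is the preimage of $-(1+m(p-1))H$. Lemma \ref{planes} leaves
the possibilities $(p,m)=(3,1)$, $(2,2)$ and $(2,1)$. If $p=3$, then
$Z_\xi=\PP^2_L$, and $H$ pulls back to a line. This gives (i), since
$$
3d=[L:k]=\chi(\O_{Z_\xi})=\chi+\chi(H)+\chi(2H)=3\chi+4d.
$$

Let $p=2$. Suppose first that there is an inseparable double covering
$\pi:\PP^2_L\ra X$ for which $\pi^*H$ is a line. It is flat, and
$\shM=\pi_*\O/\O_X$ is invertible, with
$\omega_{\PP^2_L}=\pi^*(\omega_X\otimes\shM^{-1})$. Hence $\shM$ is numerically
equivalent to $2H$. We obtain $2d=[L:k]=\chi+\chi(\shM)=2\chi+3d$, which is
(ii).

Now suppose that no such covering exists. By Lemma \ref{planes}, we have $m=1$,
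and all $Z_\xi$ are normal. If $q=1$, the same lemma shows that $2d$ is a power
of two. Moreover $d=2\chi+d=\chi(\O_{Z_\xi})\leq[L:k]$, because
$h^2(\O_{Z_\xi})=0$. This is (iv).

If $q\geq2$, choose linearly independent classes $\xi$ and $\xi'$. The function
fields of $Z_\xi$ and $Z_{\xi'}$ differ. Otherwise these normal coverings would
coincide, and the extension classes $\xi,\xi'$ would be proportional. It follows
that the flat covering $Z=Z_\xi\times_XZ_{\xi'}$ is integral. It is Gorenstein,
and its canonical class is the preimage of $-3H$. So $Z=\PP^2_L$, and
$$
4d=[L:k]=\chi(\O_Z)=\chi+2\chi(H)+\chi(2H)=4\chi+5d.
$$
This is (iii).
\qed

\section{Quotients by foliations}
\label{examples}

It remains to realize all these invariants. Like Maddock \cite{Maddock} and
Tanaka \cite{Tanaka26}, we take quotients by vector fields that move the ground
field. As in \cite{Tanaka26}, large degrees come from derivations that do not
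commute. We arrange the construction so that it reaches each degree over the
smallest possible field.

Let $Y$ be $\PP^2$ or $\PP^1\times\PP^1$ over $\FF_p$. Let $L$ be a rational
function field in $r$ variables over $\FF_p$, and set $k=L^p$ and
$P=Y\otimes L$. The sheaf $T$ of all derivations of $\O_P$ is the direct sum of
$T_{P/L}$ and $\Der(L)\otimes_L\O_P$. A \emph{foliation} is a subbundle
$\shF\subset T$ that is closed under brackets and $p$-th powers. We call it
\emph{full} if the only elements of $L$ annihilated by $\shF$ are those of $k$.

\begin{proposition}
\label{quotient}
Let $\shF$ be a full foliation of rank $s$, and suppose that
$H=-K_Y+(p-1)c_1(\shF)$ is ample. Then $X=P/\shF$ is a regular del Pezzo surface
over $k$, with
$$
d=p^{r-s}H^2\quad\text{and}\quad
12\chi=p^{r-s}\left(\tfrac32H^2-\ch_2(T_Y)-(p^2-1)\ch_2(\shF)\right).
$$
Here the numbers on the right are computed over $L$.
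\end{proposition}

\proof
The foliation extends to $Y\times U$ for some dense open
$U\subset\mathbb{A}^r$. By \cite{Ekedahl87}, the quotient is smooth over
$\FF_p$, and the quotient map is finite and flat of degree $p^s$. Passing to
generic fibers, we see that $X$ is a regular surface over $k$, with an exact
sequence
$$
0\lra\shF\lra T\lra\pi^*T_X\lra\operatorname{Fr}^*\shF\lra0.
$$
Here $\pi:P\ra X$ is the projection, and $T_X$ is the sheaf of all derivations
of $\O_X$. Fullness means $H^0(X,\O_X)=k$. Up to a trivial summand, $T_X$
represents the virtual tangent bundle of $X$ over $k$. The sequence gives
$-\pi^*K_X=H$ and $\pi^*\ch_2(T_X)=\ch_2(T_Y)+(p^2-1)\ch_2(\shF)$. Now use
Noether's formula $12\chi=c_1^2+c_2=\frac32c_1^2-\ch_2$, together with
$\deg(\pi)=p^s$ and $[L:k]=p^r$.
\qed

\medskip
The number $\ch_2(T_Y)$ equals $3/2$ for the plane and $0$ for the quadric. So
full foliations of the following shapes give the following invariants:
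\begin{equation}
\label{table}
\begin{array}{c|c|c|c|c|c}
 & p & Y & \shF & d & \chi\\ \hline
\text{(a)} & 3 & \PP^2 & \O(-1) & 3^{r-1} & -d/3\\
\text{(b)} & 2 & \PP^2 & \O(-2) & 2^{r-1} & -d/2\\
\text{(c)} & 2 & \PP^2 & \O(-1)^{\oplus2} & 2^{r-2} & -d/4\\
\text{(d)} & 2 & \PP^1\times\PP^1 & \O(-1,-1) & 2^{r} & 0\\
\text{(e)} & 2 & \PP^2 & \O(-1)\oplus\Omega^1(1) & 2^{r-3} & 0\\
\text{(f)} & 2 & \PP^2 & \O(-1) & 2^{r+1} & d/16
\end{array}
\end{equation}
Most of the foliations we need come from a single construction:

\begin{proposition}
\label{foliations}
Let $\shA\subset\O_Y^{\oplus n}$ be a subbundle on which no nonzero linear form
vanishes, with $n\geq2$. There is a full foliation $\shF\simeq\shA\otimes L$ for
$r=n$. There is one for every $r\geq n$ in each of the following cases:
\begin{enumerate}
\item $p=3$ and $\shA$ has rank one.
\item $p=2$ and some nonzero quadratic form $Q=\sum_{i<j}c_{ij}w_iw_j$ over
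$\FF_2$ vanishes on all local sections of $\shA$.
\end{enumerate}
\end{proposition}

\proof
In case (i), choose any nonzero family $(c_{ij})_{i<j}$ in $\FF_3$. Take the
derivations $D_1,\ldots,D_n,z$ of $L$ from Lemma \ref{derivations} below, with
$m=r-n$. For $r=n$ these are just the partial derivatives and $z=0$.

A local section $a=(a_j)$ of $\shA$ defines the vector field $D_a=\sum a_jD_j$,
and each $D_j$ annihilates the functions $a_i\in\O_Y$. The $D_j$ are linearly
independent over $L$, so the $D_a$ generate a subbundle
$\shF\simeq\shA\otimes L$ of $T$. We claim that $D_a^p=0$ and $[D_a,D_b]=0$,
which implies that $\shF$ is a foliation. This is clear if $z=0$. In case (i),
Jacobson's formula gives $D_a^3=\sum a_j^3D_j^3=0$, because all double brackets
vanish, and $a,b$ are multiples of one local generator. In case (ii) we have
$D_a^2=Q(a)z=0$, and the brackets vanish by polarization.

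An element of $L$ annihilated by $\shF$ is annihilated by every $D_j$, by the
assumption on linear forms. So it lies in $L^p$, and $\shF$ is full.
\qed

\begin{lemma}
\label{derivations}
Let $L=\FF_p(t_1,\ldots,t_n,s_1,\ldots,s_m)$, and let $c_{ij}\in\FF_p$ for
$1\leq i<j\leq n$ be scalars, not all zero. There are derivations
$D_1,\ldots,D_n,z$ of $L$ with
$$
D_j(t_i)=\delta_{ij},\qquad D_j^p=0,\qquad [D_i,D_j]=c_{ij}z\quad(i<j),\qquad
[D_j,z]=0,
$$
such that the common kernel of the $D_j$ is $L^p$.
\end{lemma}

\proof
We use a special case of Jacobson's formula: if the derivations
$(\ad\partial)^i(b)$ with $i\geq0$ commute with each other, then
$(\partial+b)^p=\partial^p+(\ad\partial)^{p-1}(b)+b^p$.

Put $y_{m+1}=0$ and $y_i=\partial/\partial s_i+s_i^{p-1}y_{i+1}$. Then
$y_i^p=-y_{i+1}+s_i^{p(p-1)}y_{i+1}^p$. By descending induction on $i$, the
derivation $y_i^{p^l}$ annihilates $s_j$ for $j<i+l$, and sends $s_{i+l}$ to
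$(-1)^l$ if $i+l\leq m$. So the derivations $z_l=y_1^{p^{l-1}}$ commute, satisfy
$z_l^p=z_{l+1}$ and $z_{m+1}=0$, and $z_1,\ldots,z_m$ span the same space as the
$\partial/\partial s_l$. Set $z=z_1$ and $\partial_j=\partial/\partial t_j$, and
define
$$
\theta_{ij}=\sum_{l=1}^m t_i^{p^{l-1}}t_j^{p^{l-1}-1}z_l,\qquad
D_j=\partial_j+\sum_{i<j}c_{ij}\theta_{ij}.
$$
All linear combinations of the $z_l$ with coefficients in
$\FF_p[t_1,\ldots,t_n]$ commute. We have $[\partial_i,\theta_{ij}]=z$, and
$[\partial_h,\theta_{ij}]=0$ for $h\neq i,j$. This gives the asserted brackets.
Furthermore
$$
(\ad\partial_j)^{p-1}(\theta_{ij})
=-\sum_{l=2}^mt_i^{p^{l-1}}t_j^{p^{l-1}-p}z_l=-\theta_{ij}^p,
$$
whence $D_j^p=0$. An element annihilated by all $D_j$ is annihilated by $z$,
hence by all $z_l$, and hence by all partial derivatives.
\qed

\begin{theorem}
\label{existence}
All pairs $(d,q)$ allowed by Theorem \ref{tame degrees} and Proposition
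\ref{wild degrees} occur for regular del Pezzo surfaces. More precisely, let $k'$
be any field with $[k':k'^p]=p^r$. The pairs in Proposition \ref{wild degrees}
(i)--(iii), and those in (iv) with $e\geq3$, occur over $k'$ if and only if $e$
satisfies the inequalities stated there. For $p=2$ and $r\geq3$, the pairs
$(12,0)$ and $(16,0)$ occur over $k'$.
\end{theorem}

\proof
Any $r$ elements of $k'$ that are $p$-independent define a separable extension
$k\subset k'$, and separable extensions preserve regularity. So it suffices to
find full foliations of the shapes (\ref{table}) for the relevant finite values
of $r$. We write $x_i$ and $y_i$ for homogeneous coordinates.

\emph{Shapes {\rm(a)} and {\rm(b)} for $r=2$.} Let $L=\FF_p(t_1,t_2)$. Consider
the following homogeneous derivations of $L[x_0,x_1,x_2]$, for $p=3$ and $p=2$
respectively:
$$
v=x_0\frac{\partial}{\partial t_1}+x_1\frac{\partial}{\partial t_2}
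+x_2^2\frac{\partial}{\partial x_1},\qquad
v=x_0^2\frac{\partial}{\partial t_1}+x_1^2\frac{\partial}{\partial t_2}
+x_2^3\frac{\partial}{\partial x_1}.
$$
Evaluating on the five variables, one sees $v^p=0$. The derivations define maps
$\O(-1)\ra T$ and $\O(-2)\ra T$. The first two summands vanish simultaneously
only at $(0:0:1)$, where the third is nonzero. The images are thus subbundles.
They are closed under $p$-th powers by Hochschild's formula, and they are
clearly full.

\emph{Shape {\rm(a)} for $r\geq3$.} Apply Proposition \ref{foliations} to
$(x_0,x_1,x_2):\O(-1)\ra\O^{\oplus3}$.

\emph{Shape {\rm(b)} for $r\geq3$.} For $3\leq n\leq6$, embed $\O(-2)$ into
$\O^{\oplus n}$ by the first $n$ of the monomials
$x_0^2,x_1^2,x_2^2,x_0x_1,x_0x_2,x_1x_2$. For $n=6$ we may use
$Q=w_1w_6+w_4w_5$.

\emph{Shape {\rm(c)} for $r\geq4$.} For $4\leq n\leq6$, embed $\O(-1)^{\oplus2}$
into $\O^{\oplus n}$ by the vectors $(x_0,x_1,x_2,0,\ldots,0)$ and
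$(0,\ldots,0,x_0,x_1,x_2)$. They are independent at every point, since their
first nonzero entries are in different positions. For $n=6$ we may use
$Q=w_1w_5+w_2w_4$.

\emph{Shape {\rm(d)} for $r\geq3$.} Use $(x_0y_0,x_1y_1,x_0y_1+x_1y_0)$ for
$n=3$. For $n=4$ use $(x_0y_0,x_1y_1,x_0y_1,x_1y_0)$, with $Q=w_1w_2+w_3w_4$.

\emph{Shape {\rm(e)} for $r=5$.} Let $V=\FF_2^3$. The bundle
$\O(-1)\oplus\Omega^1(1)$ lies in the trivial bundle with fiber $V\oplus V^\vee$,
and its fiber over a line $x\subset V$ is $x\oplus x^\perp$. A vector $(u,u^*)$
with $u^*(u)=1$ lies in no geometric fiber. Dividing by it, we obtain a
subbundle of $\O^{\oplus5}$. This gives $(d,q)=(4,1)$. The pairs $(1,1)$ and
$(2,1)$ are realized in \cite{Maddock}, Main Theorem (1).

\emph{Shape {\rm(f)} for $r=3$.} The subbundle $\O(-1)\subset\O^{\oplus3}$ yields
a surface $X$ with $(d,q)=(16,0)$. The foliation annihilates $\O_Y$, so
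$\PP^2_L\ra\PP^2_k$ factors through a finite flat map $X\ra\PP^2_k$ of degree
four. The class $-K_X$ is numerically the preimage of $\O(2)$. The fiber of $X$
over a rational point $y\in\PP^2_k$ has the faithfully flat covering $\Spec(L)$,
so it is a reduced point $x$. By flatness, the blowing-up $X'$ of $x$ is the base
change of the blowing-up of $y$. On the latter, the class $\O(2)$ minus the
exceptional curve is ample, with selfintersection three. Its preimage is
numerically $-K_{X'}$. So $X'$ is a regular del Pezzo surface with
$(d,q)=(12,0)$.

The pairs $(d,0)$ with $d\leq9$ come from smooth del Pezzo surfaces.
\qed

\medskip
This proves the second theorem of the introduction. The third follows by
combining Theorem \ref{tame degrees}, Proposition \ref{wild degrees} and Theorem
\ref{existence}. In the same way we get the optimal bound for the irregularity:

\begin{corollary}
Let $p\in\{2,3\}$, and let $k$ be a field with $[k:k^p]=p^r$ and
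$2\leq r<\infty$. The largest irregularity of a regular del Pezzo surface over
$k$ is $1+p^{r-2}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Alexeev}
V.\ Alexeev: Boundedness and $K^2$ for log surfaces.
Internat.\ J.\ Math.\ 5 (1994), 779--810.

\bibitem{AM}
V.\ Alexeev, S.\ Mori: Bounding singular surfaces of general type.
In: Algebra, arithmetic and geometry with applications, 143--174.
Springer, Berlin, 2004.

\bibitem{BM}
F.\ Bernasconi, G.\ Martin: Bounding geometrically integral del Pezzo surfaces.
Forum Math.\ Sigma 12 (2024), e81.

\bibitem{BT}
F.\ Bernasconi, H.\ Tanaka: On del Pezzo fibrations in positive characteristic.
J.\ Inst.\ Math.\ Jussieu 21 (2022), 197--239.

\bibitem{BD}
S.\ Bhutani, S.\ Das: Boundedness of geometrically integral $\eps$-klt del Pezzo
surfaces. Preprint, arXiv:2609.24968.

\bibitem{Ffinite}
Boundedness of $\eps$-klt del Pezzo surfaces over imperfect fields.
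Preprint, arXiv:2612.23399.

\bibitem{Ekedahl87}
T.\ Ekedahl: Foliations and inseparable morphisms.
Proc.\ Sympos.\ Pure Math.\ 46, Part 2 (1987), 139--149.

\bibitem{Ekedahl88}
T.\ Ekedahl: Canonical models of surfaces of general type in positive
characteristic. Publ.\ Math.\ IH\'ES 67 (1988), 97--144.

\bibitem{ELW}
H.\ Esnault, M.\ Levine, O.\ Wittenberg: Index of varieties over Henselian fields
and Euler characteristics of coherent sheaves.
J.\ Algebraic Geom.\ 24 (2015), 693--718.

\bibitem{Fulton}
W.\ Fulton: Intersection theory. Second edition. Springer, Berlin, 1998.

\bibitem{Hirzebruch}
F.\ Hirzebruch: Topological methods in algebraic geometry. Third edition.
Springer, Berlin, 1966.

\bibitem{Kollar96}
J.\ Koll\'ar: Rational curves on algebraic varieties. Springer, Berlin, 1996.

\bibitem{Kollar13}
J.\ Koll\'ar: Singularities of the minimal model program.
Cambridge University Press, 2013.

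\bibitem{Lipman}
J.\ Lipman: Rational singularities, with applications to algebraic surfaces and
unique factorization. Publ.\ Math.\ IH\'ES 36 (1969), 195--279.

\bibitem{Maddock}
Z.\ Maddock: Regular del Pezzo surfaces with irregularity.
J.\ Algebraic Geom.\ 25 (2016), 401--429.

\bibitem{Mumford}
D.\ Mumford: Varieties defined by quadratic equations.
In: Questions on algebraic varieties, 29--100. Cremonese, Rome, 1970.

\bibitem{Schroeer07}
S.\ Schr\"oer: Weak del Pezzo surfaces with irregularity.
Tohoku Math.\ J.\ 59 (2007), 293--322.

\bibitem{Schroeer10}
S.\ Schr\"oer: On fibrations whose geometric fibers are nonreduced.
Nagoya Math.\ J.\ 200 (2010), 35--57.

\bibitem{Tanaka18a}
H.\ Tanaka: Behavior of canonical divisors under purely inseparable base changes.
J.\ Reine Angew.\ Math.\ 744 (2018), 237--264.

\bibitem{Tanaka18b}
H.\ Tanaka: Minimal model program for excellent surfaces.
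Ann.\ Inst.\ Fourier 68 (2018), 345--376.

\bibitem{Tanaka21}
H.\ Tanaka: Invariants of algebraic varieties over imperfect fields.
Tohoku Math.\ J.\ 73 (2021), 471--538.

\bibitem{Tanaka24}
H.\ Tanaka: Boundedness of regular del Pezzo surfaces over imperfect fields.
Manuscripta Math.\ 174 (2024); arXiv:1905.00143.

\bibitem{Tanaka26}
H.\ Tanaka: Unboundedness of regular del Pezzo surfaces over imperfect fields.
Preprint, arXiv:2611.24087.

\end{thebibliography}

\end{document}
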